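\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}

\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\halpha}{\widehat\alpha}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\Lf}{\Lambda_{\phi}}
\newcommand{\Lp}{\Lambda_{\psi}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}

\title{Measured quantum groupoids \\ associated to \\
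algebraic quantum groupoids with positive integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timmermann associated measured quantum groupoids to proper dynamical quantum groups under several additional assumptions, and later asked for such a construction for all measured multiplier Hopf $*$-algebroids. We show that for dynamical quantum groups, proper or not, it suffices that the base acts boundedly on its GNS-space. For an arbitrary measured multiplier Hopf $*$-algebroid, we assume that the two base algebras act boundedly and generate each other's commutants, and we extend the integrals to invariant operator-valued weights on a Hopf--von Neumann bimodule. After a change of weights, this bimodule is a measured quantum groupoid if the base is a factor or properly infinite, and it always becomes one after stabilization. Examples show that the assumption on the base is not automatic and that the given weights cannot always be kept.
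\end{abstract}

\tableofcontents

\section*{Introduction}

Quantum groupoids come in algebraic forms, such as the dynamical quantum groups of Etingof and Varchenko \cite{EV} and the multiplier Hopf algebroids of Timmermann and Van Daele \cite{TVD}, and in an operator-algebraic form, the measured quantum groupoids of Lesieur and Enock \cite{Les,Eno}. For quantum groups, Kustermans and Van Daele showed that a positive integral suffices to pass from the first level to the second \cite{KVD}.

For dynamical quantum groups, this passage was made by Timmermann \cite{T15} under five assumptions: there are positive left and right total integrals, and they coincide (A1); the base acts boundedly on its GNS-space (A2); a Radon--Nikodym cocycle has an algebraic square root (A3); the quantum groupoid is proper (A4); and the base has a special approximate unit (A5). Properness is a compactness condition and excludes, for example, all non-compact quantum groups.

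Timmermann went on to develop integration and duality over non-commutative bases \cite{T16,T17}. In the introduction of \cite{T17}, he raised the problem of constructing measured quantum groupoids from measured multiplier Hopf $*$-algebroids, and singled out the commutation of the modular groups of the two integrals as a crucial point. A completion to Hopf--von Neumann bimodules was announced in \cite{T16}; to our knowledge, it has not appeared. Kahng treated weak multiplier Hopf $*$-algebras, whose bases are separable, under a quasi-invariance assumption \cite{Kah}. For quantum transformation groupoids, see \cite{ET,Tai}.

In this article, we prove the following results.

First, a dynamical quantum group with positive integrals yields an adapted measured quantum groupoid as soon as (A2) holds (Theorem \ref{thm:D}). This condition is evidently necessary. Thus (A3), (A4) and (A5) are superfluous. The two integrals may moreover differ by a modular element of trivial degree, as was suggested in \cite[\S1.6]{T15}.

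Second, we consider an arbitrary measured multiplier Hopf $*$-algebroid whose base is \emph{standard}, which means that the two base algebras act boundedly on their common GNS-space and generate each other's commutants. Then the integrals extend to invariant operator-valued weights (Theorem \ref{thm:invariance}), and all of Lesieur's axioms hold except possibly one, the invariance of the base weight under a certain flow. This last axiom can be achieved by a change of weights if the completed base is a factor or properly infinite, and, without any further condition, after tensoring with the pair groupoid of the algebra of finite matrices (Theorem \ref{thm:H}). No commutation of modular automorphisms is assumed.

Third, boundedness of the base does not imply standardness, and the modular groups of the given integrals need not commute (\S\ref{subsection:examples}). One point remains open. We need the stabilization only if the completed base has a finite summand with diffuse center, and we do not know whether it is ever really necessary.

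The construction starts as in \cite{KVD,T15}, with fundamental unitaries that yield bounded representations and the comultiplication. In \cite{T15}, invariance of the weights is then proved by approximation with vectors coming from the base, and this requires properness. We use instead an identity between the comultiplication, the fundamental unitary and right-bounded vectors, which in \cite{Les} is a consequence of invariance. We verify it on the algebraic level and read it backwards. The antipode is handled by a polar decomposition in the manner of \cite{KV,Les}. Finally, we show that the identity survives cocycle perturbations of the weight, and apply a stabilization argument of Connes and Takesaki \cite{CT}.

This article has two sections. Section \ref{section:algebra} lists the algebraic facts that we use, and Section \ref{section:construction} contains the construction and the examples.

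Inner products are linear in the second variable. Products of subspaces denote linear spans, representations of von Neumann algebras are normal and unital, and ``n.s.f.'' stands for normal, semi-finite and faithful. For modular theory and relative tensor products, we refer to \cite{Tak} and \cite[\S2]{Les}.

\section{Quantum groupoids with integrals on the algebraic level}
\label{section:algebra}

We treat two classes of objects at once: measured multiplier Hopf $*$-algebroids, referred to as case (H), and dynamical quantum groups, referred to as case (D). The second class is not contained in the first, because its base weights need not be counital in the sense of \cite{T16}.

\subsection{The common setting}

In both cases, we have data with the following properties. Elements of $B$ and $C$ are denoted by $x$ and $y$, respectively.
\begin{itemize}
\item[\textbf{(P1)}] $A$ is a non-degenerate $*$-algebra, $B,C\subseteq M(A)$ are commuting $*$-subalgebras, and $AA=BA=CA=A$. The antipode $S$ is an anti-automorphism of $A$ with $S(B)=C$, $S(C)=B$ and $S(S(a)^*)^*=a$.

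\item[\textbf{(P2)}] $\mu_B$ and $\mu_C$ are faithful positive functionals on $B$ and $C$ with $\mu_C\circ S=\mu_B$, $\mu_B\circ S=\mu_C$ and $\mu_C(yy')=\mu_C(y'S^2(y))$.

\item[\textbf{(P3)}] Let $A\boxtimes A$ be the quotient of $A\otimes A$ by the relations $xa\otimes b=a\otimes S(x)b$. The comultiplication $\Delta$ is a homomorphism from $A$ to the endomorphisms of the right $A\otimes A$-module $A\boxtimes A$, and $\Delta(xya)=(y\otimes x)\Delta(a)$. The products $\Delta(b)(a\otimes1)$ and $\Delta(a)(1\otimes b)$ are uniquely defined elements of $A\boxtimes A$, the products of either kind span $A\boxtimes A$, and
\[
(\Delta\otimes\Id)(\Delta(c)(1\otimes b))(a\otimes1\otimes1)=(\Id\otimes\Delta)(\Delta(c)(a\otimes1))(1\otimes1\otimes b).
\]

\item[\textbf{(P4)}] The partial integrals $\Phi\colon A\to C$ and $\Psi\colon A\to B$ are surjective bimodule maps with
\[
(\Id\odot\Phi)(\Delta(b)(a\otimes1))=\Phi(b)a,\qquad(\Psi\odot\Id)(\Delta(a)(1\otimes b))=\Psi(a)b,
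\]
where $(\Id\odot\Phi)(p\otimes q)=S^{-1}(\Phi(q))p$ and $(\Psi\odot\Id)(p\otimes q)=S(\Psi(p))q$. The total integrals $\phi=\mu_C\circ\Phi$ and $\psi=\mu_B\circ\Psi$ are positive and faithful.

\item[\textbf{(P5)}] The spaces of functionals $\phi(A-)$, $\phi(-A)$, $\psi(A-)$ and $\psi(-A)$ coincide. We denote this space by $\hat A$.
\end{itemize}
By (P5), each $\omega\in\{\phi,\psi\}$ has a modular automorphism $\theta_\omega$, so that $\omega(ab)=\omega(b\theta_\omega(a))$.

These properties, and both cases, are preserved if we flip $\Delta$ and replace $(B,C,S,\Phi,\Psi)$ by $(C,B,S^{-1},\Psi,\Phi)$. The phrase ``by symmetry'' refers to this operation.

\subsection{Measured multiplier Hopf $*$-algebroids}

In \emph{case (H)}, we start from a measured multiplier Hopf $*$-algebroid in the sense of \cite[\S2]{T17}, and $\Delta$ is its left comultiplication. Properties (P1)--(P5) follow from the definition and from the theorems on uniqueness of integrals, modular automorphisms and the modular element in \cite[\S\S4--6]{T16}.

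Define a functional on $A\boxtimes A$ by $\psi\odot\phi:=\psi\circ(\Id\odot\Phi)=\phi\circ(\Psi\odot\Id)$, a convolution product on $\hat A$ by
\[
(\psi(-a)*\phi(-b))(c):=(\psi\odot\phi)(\Delta(c)(a\otimes b)),
\]
and let $\bar\omega(a):=\overline{\omega(a^*)}$. We use two more known facts.
\begin{itemize}
\item[\textbf{(P6)}] $\overline{\upsilon*\omega}=\bar\upsilon*\bar\omega$ for all $\upsilon,\omega\in\hat A$.
\item[\textbf{(P7)}] $\hat A\circ S=\hat A$, and if $\Delta(b)(a\otimes1)=\sum_i p_i\otimes q_i$, then
$\sum_i\Delta(q_i^*)(S(p_i)^*\otimes1)=S(a)^*\otimes b^*$.
\end{itemize}
Since the involution exchanges the left and the right comultiplication, (P6) says that both induce the same product on $\hat A$. This is a consequence of counitality; see \cite[\S6]{T16} and \cite[\S3]{T17}. In (P7), composition with $S$ is the antipode of the dual \cite[\S3]{T17}, and the second assertion is the inversion formula for the map $a\otimes b\mapsto\Delta(b)(a\otimes1)$ in \cite[\S2.1]{T17}, combined with the involution.

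In case (H), we use nothing beyond (P1)--(P7). These properties pass to tensor products.

\begin{example}\label{ex:pair}
Let $B$ and $C$ be $*$-algebras with local units, equipped with anti-isomorphisms $S$ and functionals as in (P1) and (P2). Their \emph{pair groupoid} \cite{T16} is the measured multiplier Hopf $*$-algebroid $A=C\otimes B$, where $\Delta(y\otimes x)=(y\otimes1)\otimes(1\otimes x)$, $\Phi=\Id\otimes\mu_B$ and $\Psi=\mu_C\otimes\Id$. By the \emph{stabilization} of a measured multiplier Hopf $*$-algebroid, we mean its tensor product with the pair groupoid for $C=\bigcup_k M_k(\mathbb C)$, $B=C^{\mathrm{op}}$ and the trace.
\end{example}

\subsection{Dynamical quantum groups}\label{subsection:dynamical}

In \emph{case (D)}, $B_0$ is a commutative $*$-algebra with local units and an action of a group $\Gamma$, and $A$ is a multiplier $(B_0,\Gamma)$-Hopf $*$-algebroid \cite[\S1.3]{T15}. Thus, $A=\bigoplus A_{g,h}$ is graded by $\Gamma\times\Gamma$, and there are maps $r,s\colon B_0\to M(A)$ with
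\[
ar(f)=r(\partial_a(f))a,\qquad as(f)=s(\bar\partial_a(f))a
\]
for all $f\in B_0$ and all homogeneous $a$, where $(\partial_a,\bar\partial_a)$ is the degree of $a$. In Sweedler notation, $\bar\partial_{a_{(1)}}=\partial_{a_{(2)}}$. The antipode exchanges $r$ and $s$ and maps $A_{g,h}$ to $A_{h^{-1},g^{-1}}$. The four maps that send $a\otimes b$ to $\Delta(a)(1\otimes b)$, $\Delta(b)(a\otimes1)$, $(1\otimes b)\Delta(a)$ and $(a\otimes1)\Delta(b)$ are onto the respective balanced tensor products.

We assume given:
\begin{itemize}
\item a weight $\mu$ for $(B_0,\Gamma)$, that is, a faithful positive functional on $B_0$ with $\mu(g(fD_g))=\mu(f)$ for certain $D_g\in M(B_0)$;
\item surjective left and right integrals $\Phi_0,\Psi_0\colon A\to B_0$ in the sense of \cite[\S1.5]{T15} such that $\phi=\mu\circ\Phi_0$ and $\psi=\mu\circ\Psi_0$ are positive and faithful;
\item an invertible multiplier $\delta\in M(A)_{e,e}$ with $\psi=\phi(-\delta)$.
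\end{itemize}
For $\delta=1$, this is assumption (A1) of \cite{T15}. The multipliers $D_g$ are self-adjoint and invertible, and
\begin{equation}\label{eq:cocycle}
D_{gh}=h^{-1}(D_g)D_h,\qquad\mu(g(f)f')=\mu(f\,g^{-1}(f'D_{g^{-1}})).
\end{equation}
Since $\phi(A_{g,h})=0$ for $g\neq e$ and $\psi(A_{g,h})=0$ for $h\ne e$, the existence of $\delta$ shows that both functionals are supported on $A_{e,e}$.

Let $C=r(B_0)$, $B=s(B_0)$, $\Phi=r\circ\Phi_0$, $\Psi=s\circ\Psi_0$ and $\mu_C\circ r=\mu=\mu_B\circ s$. Then (P1)--(P4) hold. For (P5), we insert $\delta$ into the argument of \cite[\S1.6]{T15}.

\begin{lemma}
In case (D), property (P5) holds.
\end{lemma}
\begin{proof}
We use the strong invariance relations \cite[\S1.5]{T15}
\begin{align*}
\sum r(\Psi_0(z_{(1)}c))z_{(2)}&=\sum s(\Psi_0(zc_{(1)}))S(c_{(2)}),\\
\sum z_{(1)}s(\Phi_0(dz_{(2)}))&=\sum S(d_{(1)})r(\Phi_0(d_{(2)}z)).
\end{align*}
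Let $c,d\in A$ be homogeneous and let $\omega(z)=\sum\phi(d\,r(\Psi_0(z_{(1)}c))z_{(2)})$. Taking adjoints in $\psi=\phi(-\delta)$ gives $\psi=\phi(\delta^*-)$. The first relation and \eqref{eq:cocycle} imply
\[
\omega(z)=\sum\psi\big((\delta^*)^{-1}d\,s(\Psi_0(zc_{(1)}))S(c_{(2)})\big)=\psi(za),
\]
where $a=\sum\Psi(d'S(c_{(2)}))c_{(1)}$ and $d'=s(D_{\bar\partial_d^{-1}})(\delta^*)^{-1}d$. With $d''=r(D_{\partial_d^{-1}})d$, the second relation and \eqref{eq:cocycle} imply
\[
\omega(z)=\sum\psi\big(z_{(1)}s(\Phi_0(d''z_{(2)}))c\big)
=\sum\phi\big(S(d''_{(1)})r(\Phi_0(d''_{(2)}z))c\delta\big)=\phi(a'z),
\]
where $a'=\sum d''_{(2)}\Phi(S(d''_{(1)})c')$ and $c'=c\delta r(D_{\partial_c})$.

Now $a$ is the image of $\Delta(c)(1\otimes S^{-1}(d'))$ under the surjection $p\otimes q\mapsto\Psi(S(q))p$, and $a'$ is the image of $(S^{-1}(c')\otimes1)\Delta(d'')$ under the surjection $p\otimes q\mapsto q\Phi(S(p))$. Hence the elements of either form span $A$, and $\psi(-A)=\phi(A-)$. The equalities $\psi(-A)=\phi(-A)$ and $\psi(A-)=\phi(A-)$ hold because $\delta$ is invertible.
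\end{proof}

\section{Construction of the measured quantum groupoids}
\label{section:construction}

Until the end of \S\ref{subsection:weights}, we are in case (H) or in case (D). We first construct a Hopf--von Neumann bimodule and invariant weights, which settles case (D). For case (H), we then study the antipode (\S\ref{subsection:antipode}) and change the weights (\S\ref{subsection:mqg}).

\subsection{Preparations concerning the base}\label{subsection:base}

Let $\omega$ be a faithful positive functional with a modular automorphism $\theta$ on an idempotent $*$-algebra. We denote by $\Lambda_\omega$ the GNS-map into the Hilbert space $H_\omega$ and by $\pi_\omega$ the representation by left multiplication. The involution is closable because of $\theta$. If $\pi_\omega$ is bounded, we therefore have a left Hilbert algebra and an n.s.f.\ weight $\tilde\omega$ that extends $\omega$. We denote its GNS-map by $\Lambda_\omega$ again. The given algebra is a \emph{core} for this map, that is, it is dense in the graph for the product of the $\sigma$-strong and the norm topology.

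\begin{lemma}\label{lem:right}
If $\pi_\omega$ is bounded, then so is right multiplication by every element $b$.
\end{lemma}
\begin{proof}
Right multiplication by $\theta(b^*)$ is a formal adjoint of right multiplication by $b$. Let $c=b\theta(b^*)$ and $\|\Lambda_\omega(a)\|=1$. For $k=2^l$, repeated use of the Cauchy--Schwarz inequality gives
\[
\|\Lambda_\omega(ab)\|^{2k}\le\omega(a^*ac^k)\le\|\Lambda_\omega(a^*a)\|\,\|\pi_\omega(c)\|^{k-1}\|\Lambda_\omega(c)\|.
\]
Hence $\|\Lambda_\omega(ab)\|^2\le\|\pi_\omega(c)\|$.
\end{proof}

Let $(K,\Lambda_C)$ be the GNS-space of $\mu_C$. By (P2), $\Lambda_B:=\Lambda_C\circ S$ is a GNS-map for $\mu_B$. Thus $B$ and $C$ act on $\Lambda_C(C)$ by the commuting $*$-representations
\[
y\Lambda_C(y')=\Lambda_C(yy'),\qquad x\Lambda_C(y')=\Lambda_C(y'S(x)).
\]
From now on, except in \S\ref{subsection:examples}, we assume:
\begin{itemize}
\item[\textbf{(S)}] The base is \emph{standard}: $B$ and $C$ act boundedly on $K$, and $B''=C'$.
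\end{itemize}

\begin{remark}
Condition (S) concerns the base only. It says that the completions of $C$ and $B$ are the left and the right action of one von Neumann algebra on its standard space, matched as $S$ prescribes. If $\mu_C$ is a trace, then $B''=C'$ follows from boundedness by the commutation theorem for Hilbert algebras. In case (D), therefore, (S) is just assumption (A2) of \cite{T15}.
\end{remark}

Let $N=C''$, so that $N'=B''$. Let $\tilde\mu$ be the weight on $N$ that extends $\mu_C$, with modular objects $J_\mu$, $\nabla_\mu$ and $\sigma^\mu$. We identify $N^{\mathrm{op}}$ with $N'$ via $n\mapsto J_\mu n^*J_\mu$, and write $\nu^{\mathrm{op}}$ for the weight on $N'$ that corresponds to a weight $\nu$ on $N$.

For a representation $\rho$ of $N$ or $N'$ on a Hilbert space $H$, let $E_\rho\subseteq\cL(K,H)$ be the space of intertwiners. Then $E_\rho E_\rho^*$ is weakly dense in the commutant of $\rho$. A subspace $E\subseteq E_\rho$ is $\sigma$-weakly dense if $EK$ is dense in $H$ and $EB\subseteq E$ or $EC\subseteq E$, respectively.

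A vector $v\in H$ is \emph{$\rho$-bounded} if there exists $[v]_\rho\in E_\rho$ such that for all $n\in\frakN_{\tilde\mu}$,
\[
[v]_\rho\Lambda_C(n)=\rho(n)v\quad\text{or}\quad[v]_\rho J_\mu\Lambda_C(n)=\rho(J_\mu nJ_\mu)v,\quad\text{respectively}.
\]
If $\xi\in E_\rho$, then $[\xi\Lambda_B(x)]_\rho=\xi x$ in the first case and $[\xi\Lambda_C(y)]_\rho=\xi y$ in the second.

Let $\beta$ be a representation of $N'$ on $H_1$ and $\alpha$ one of $N$ on $H_2$. The relative tensor product $H_1\,{}_\beta{\otimes}_\alpha\,H_2$ is the separated completion of $E_\beta\otimes K\otimes E_\alpha$ for the form $\langle\zeta|\xi^*\xi'\eta^*\eta'\zeta'\rangle$. It involves no weight. We have operators $\ket\xi1$ on $H_2$ and $\ket\eta2$ on $H_1$ with
\[
\ket\xi1\eta\zeta=\xi\otimes\zeta\otimes\eta=\ket\eta2\xi\zeta,\qquad
\bra\xi1\ket{\xi'}1=\alpha(\xi^*\xi'),\qquad\bra\eta2\ket{\eta'}2=\beta(\eta^*\eta').
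\]
For a bounded vector $v$, we abbreviate $\ket{[v]}i$ to $\ket vi$. We write $v\otimes u$ for $\ket v1u$ if $v$ is bounded and for $\ket u2v$ if $u$ is bounded; these agree when both are defined.

\subsection{Module structures}

\begin{lemma}\label{lem:modules}
For $\omega\in\{\phi,\psi\}$, there exist commuting faithful representations $\alpha$ of $N$ and $\beta$ of $N'$ on $H_\omega$, and there exist faithful representations $\hbeta$ of $N'$ on $H_\phi$ and $\halpha$ of $N$ on $H_\psi$, such that
\begin{align*}
\alpha(y)\Lambda_\omega(a)&=\Lambda_\omega(ya),&\hbeta(x)\Lf(a)&=\Lf(aS(x)),\\
\beta(x)\Lambda_\omega(a)&=\Lambda_\omega(xa),&\halpha(y)\Lp(a)&=\Lp(aS^{-1}(y)).
\end{align*}
For each of these representations $\rho$, the vectors $\Lambda_\omega(a)$ are bounded, and the operators $[a]_\rho:=[\Lambda_\omega(a)]_\rho$ are $\sigma$-weakly dense in $E_\rho$. Moreover,
\begin{align*}
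[a]_\alpha^*[b]_\alpha&=S^{-1}(\Phi(b\theta_\phi(a^*))),&[a]_{\hbeta}^*[b]_{\hbeta}&=\Phi(a^*b)&&\text{for }H_\phi,\\
[a]_\beta^*[b]_\beta&=S(\Psi(b\theta_\psi(a^*))),&[a]_{\halpha}^*[b]_{\halpha}&=\Psi(a^*b)&&\text{for }H_\psi.
\end{align*}
\end{lemma}
\begin{proof}
By (P5), there is a bijection $a\mapsto\tilde a$ of $A$ with $\omega(a^*-)=\phi(-\tilde a)$. Then
\[
\langle\Lambda_\omega(ya)|\Lambda_\omega(y'b)\rangle=\mu_C(y^*y'\Phi(b\tilde a))
=\langle\Lambda_C(y)|S^{-1}(\Phi(b\tilde a))\Lambda_C(y')\rangle.
\]
Hence $\eta_a\colon\Lambda_C(y)\mapsto\Lambda_\omega(ya)$ is bounded, and $\eta_a^*\eta_b=S^{-1}(\Phi(b\tilde a))$ lies in $N'$. The ranges of the $\eta_a$ are total, so $\alpha(n)\eta_a:=\eta_an$ defines a representation of $N$. It is faithful because the elements $\eta_a^*\eta_b$ span $B$. Since $\Lambda_\omega(ya)=\eta_a\Lambda_B(S^{-1}(y))$, $\eta_{ya}=\eta_aS^{-1}(y)$ and $CA=A$, we get $[a]_\alpha=\eta_a$ and the density.

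For $\hbeta$, use the maps $\Lambda_C(y)\mapsto\Lf(ay)$ in the same way. The assertions on $\beta$ and $\halpha$ follow by symmetry. By (S), $\alpha$ and $\beta$ commute because their restrictions to $C$ and $B$ do.
\end{proof}

In case (D), we need square roots of the multipliers $D_g$. We form them on the Hilbert space, which makes (A3) unnecessary. Call $k\in M(B_0)$ positive if $\mu(f^*kf)\ge0$ for all $f\in B_0$. The relation $\mu(f^*D_g^{-1}f)=\mu(g(f^*f))$ shows that $D_g^{\pm1}$ is positive.

Given a positive $k$ and $a\in A$, choose $f\in B_0$ with $r(f)a=a=r(f^*)a$, and let
\[
r(k)^{1/2}\Lambda_\omega(a):=\alpha(r(f^*kf))^{1/2}\Lambda_\omega(a).
\]
This is the limit of $\Lambda_\omega(r(P_l(k))a)$ whenever the polynomials $P_l$ converge to the square root locally uniformly on $[0,\infty)$. In particular, it does not depend on $f$. Define $s(k)^{1/2}$ likewise, and define linear maps $\Lf^\flat,\Lp^\flat$ on homogeneous elements by
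\[
\Lf^\flat(a):=r(D_{\partial_a^{-1}})^{1/2}\Lf(a),\qquad
\Lp^\flat(a):=s(D_{\bar\partial_a^{-1}})^{1/2}\Lp(a).
\]
In case (H), let $\Lf^\flat:=\Lf$ and $\Lp^\flat:=\Lp$.

\begin{lemma}\label{lem:flat}
The space $\Lf^\flat(A)$ is dense in $H_\phi$ and consists of $\alpha$-bounded vectors, and $\Lf^\flat(yb)=\alpha(y)\Lf^\flat(b)$. The elements $\langle b,c\rangle_B:=[\Lf^\flat(b)]_\alpha^*[\Lf^\flat(c)]_\alpha$ lie in $B$. In case (D), $\langle b,c\rangle_B=s(\partial_b(\Phi_0(b^*c)))$ for homogeneous $b$.
\end{lemma}
\begin{proof}
In case (H), this is Lemma \ref{lem:modules}. In case (D), $N$ is commutative, so $\alpha(N)$ preserves the $\alpha$-bounded vectors and $\Lf^\flat$ is $C$-linear. The closure of $\Lf^\flat(A)$ is thus $\alpha(N)$-invariant, and it contains $\Lf(A)$ because the $D_g$ are invertible.

Let $b,c$ be homogeneous. If $\partial_b\neq\partial_c$, both sides of the last formula vanish. If $\partial_b=\partial_c=g$, then by \eqref{eq:cocycle}, for all $f\in B_0$,
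\[
\langle\Lf^\flat(b)|\alpha(r(f))\Lf^\flat(c)\rangle=\mu\big(g^{-1}(fD_{g^{-1}})\Phi_0(b^*c)\big)=\mu\big(f\,g(\Phi_0(b^*c))\big).\qedhere
\]
\end{proof}

By symmetry, $\Lp^\flat$ yields a $C$-valued form $\langle-,-\rangle_C$ on $A$.

\subsection{The fundamental unitaries}

Consider the Hilbert spaces
\[
\cH=H_\psi\,{}_\beta{\otimes}_\alpha\,H_\phi,\qquad
\cH_l=H_\phi\,{}_{\hbeta}{\otimes}_\alpha\,H_\psi,\qquad
\cH_r=H_\phi\,{}_\beta{\otimes}_{\halpha}\,H_\psi,
\]
and the following maps $j,j'\colon A\boxtimes A\to\cH$, which have dense range:
\[
j(a\otimes b)=\Lp(a)\otimes\Lf^\flat(b),\qquad j'(a\otimes b)=\Lp^\flat(a)\otimes\Lf(b).
\]

\begin{proposition}
There exist unitaries $U\colon\cH_l\to\cH$ and $V\colon\cH_r\to\cH$ such that
\[
U(\Lf(b)\otimes\Lp(a))=j(\Delta(b)(a\otimes1)),\qquad V(\Lf(b)\otimes\Lp(a))=j'(\Delta(a)(1\otimes b)).
\]
\end{proposition}
\begin{proof}
We claim that for all $a,b\in A$ and $\Xi\in A\boxtimes A$,
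\begin{equation}\label{eq:adjoint}
\langle j(\Delta(b)(a\otimes1))|j(\Xi)\rangle=\psi\big(a^*(\Id\odot\Phi)(\Delta(b^*)\Xi)\big).
\end{equation}
Let $\Xi=p\otimes q$. In case (H), Lemma \ref{lem:modules} shows that the complex conjugate of the left-hand side is
\[
(\psi\odot\phi)\big(\Delta(b)(a\theta_\psi(p^*)\otimes\theta_\phi(q^*))\big)=(\psi(p^*{-}\,a)*\phi(q^*-))(b).
\]
By (P6), the left-hand side equals $(\psi(a^*{-}\,p)*\phi(-q))(b^*)$, which is the right-hand side. In case (D), Lemma \ref{lem:flat} and the relation $\bar\partial_{b_{(1)}}=\partial_{b_{(2)}}$ show that the left-hand side is
\[
\sum\psi\big(a^*b_{(1)}^*s(\partial_{b_{(2)}}(\Phi_0(b_{(2)}^*q)))p\big)=\sum\psi\big(a^*s(\Phi_0(b_{(2)}^*q))b_{(1)}^*p\big).
\]
This proves the claim.

For $\Xi=\Delta(b')(a'\otimes1)$, the right-hand side of \eqref{eq:adjoint} equals $\psi(a^*\Phi(b^*b')a')$ by (P4). This is the inner product of $\Lf(b)\otimes\Lp(a)$ and $\Lf(b')\otimes\Lp(a')$ in $\cH_l$. Thus $U$ is a well-defined isometry, and it is surjective by (P3). The assertion on $V$ follows by symmetry.
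\end{proof}

\begin{proposition}\label{prop:bounded}
The representations $\pi_\psi$ and $\pi_\phi$ are bounded, and $\pi_\psi(A)$ is spanned by the operators $\bra{\Lf^\flat(c)}2\,U\ket{\Lf(b)}1$, where $b,c\in A$.
\end{proposition}
\begin{proof}
Such an operator maps $\Lp(a)$ to $\Lp(da)$, where
\[
d=(\Id\odot\Phi)(\Delta(b)(1\otimes\theta_\phi(c^*)))\ \text{ in case (H)},\qquad
d=\sum b_{(1)}s(\Phi_0(c^*b_{(2)}))\ \text{ in case (D)}.
\]
These elements $d$ span $A$ because $\Phi$ is surjective and the products $\Delta(b)(1\otimes c)$ or $(1\otimes c)\Delta(b)$, respectively, span the balanced tensor product. For $\pi_\phi$, use symmetry.
\end{proof}

In case (H), let $\pi^\flat:=\pi_\phi$. In case (D), let $\pi^\flat(b):=r(D_{\partial_b^{-1}})^{1/2}\pi_\phi(b)$ for homogeneous $b$. In both cases,
\begin{equation}\label{eq:flat}
\pi^\flat(b)\in\alpha(N)\pi_\phi(A),\qquad\Lf(\pi^\flat(b))=\Lf^\flat(b),\qquad\pi^\flat(b)\Lf^\flat(c)=\Lf^\flat(bc).
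\end{equation}
In case (D), the last equation follows by polynomial approximation from the relations $br(k)=r(\partial_b(k))b$ and $D_{(gh)^{-1}}=D_{g^{-1}}\,g(D_{h^{-1}})$.

\subsection{The Hopf--von Neumann bimodule}

\begin{theorem}\label{thm:hopf}
The map $\pi_\phi(a)\mapsto\pi_\psi(a)$ extends to an isomorphism of $\pi_\phi(A)''$ onto $\pi_\psi(A)''$. Denote this von Neumann algebra by $M$ and regard $A$ as a subalgebra of $M$. Then
\[
\tD(m):=U(m\otimes1)U^*=V(1\otimes m)V^*
\]
defines a Hopf--von Neumann bimodule $(N,M,\alpha,\beta,\tD)$, and $\tD(c)\circ j=j\circ\Delta(c)$ for all $c\in A$.
\end{theorem}
\begin{proof}
The algebra $\pi_\phi(A)''$ commutes with $\hbeta(N')$, and $\alpha$ is faithful on $H_\psi$. Hence $\tD_l(m):=U(m\otimes1)U^*$ defines a faithful representation of $\pi_\phi(A)''$. The definition of $U$ and (P3) imply $\tD_l(\pi_\phi(c))\circ j=j\circ\Delta(c)$. By \eqref{eq:flat},
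\begin{equation}\label{eq:finite}
\tD_l(\pi_\phi(c))\ket{\Lp(a)}1=\sum_i\ket{\Lp(p_i)}1\,\pi^\flat(q_i)
\quad\text{if }\Delta(c)(a\otimes1)=\sum_ip_i\otimes q_i.
\end{equation}
Likewise, $\tD_r(m):=V(1\otimes m)V^*$ defines a faithful representation of $\pi_\psi(A)''$ with $\tD_r(\pi_\psi(c))\circ j'=j'\circ\Delta(c)$.

We claim that $\tD_l(\pi_\phi(c))=\tD_r(\pi_\psi(c))$. In case (H), this holds because $j=j'$. In case (D), by \eqref{eq:finite} and symmetry, the two operators map $\Lp(a)\otimes\Lf(b)$ to
\[
\sum\Lp(c_{(1)}a)\otimes r(D_{g^{-1}})^{1/2}\Lf(c_{(2)}b)\quad\text{and}\quad
\sum s(D_{g^{-1}})^{1/2}\Lp(c_{(1)}a)\otimes\Lf(c_{(2)}b),
\]
where $g=\partial_{c_{(2)}}=\bar\partial_{c_{(1)}}$ in each summand. These vectors agree because the tensor product is balanced over the commutative algebra $N$.

Thus $\tD_r^{-1}\circ\tD_l$ is the desired isomorphism. By (S), both von Neumann algebras contain $\alpha(N)$ and $\beta(N')$, and the isomorphism respects $\alpha$ and $\beta$. From $\Delta(xya)=(y\otimes x)\Delta(a)$, we get
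\begin{equation}\label{eq:bimodule}
\tD(\alpha(n))=\alpha(n)\otimes1,\qquad\tD(\beta(n'))=1\otimes\beta(n').
\end{equation}
By \eqref{eq:finite}, $\tD(M)$ commutes with $1\otimes M'$, and by symmetry with $M'\otimes1$. Hence it lies in the fiber product $M*M$.

Coassociativity is equivalent to the commutation of the slice maps $\bra\xi1\tD(-)\ket{\xi'}1$ with the slice maps $\bra\eta2\tD(-)\ket{\eta'}2$. It suffices to check this on $A$ and for the intertwiners associated with vectors $\Lp^\flat(a'),\Lp^\flat(a)$ and $\Lf^\flat(b'),\Lf^\flat(b)$, since their ranges are total. These slice maps preserve $A$ and are given there by
\[
c\mapsto\sum\langle a',c_{(1)}a\rangle_C\,c_{(2)}\qquad\text{and}\qquad c\mapsto\sum\langle b',c_{(2)}b\rangle_B\,c_{(1)}.
\]
To see that they commute, apply $p\otimes d\otimes q\mapsto\langle a',p\rangle_C\langle b',q\rangle_B\,d$ to the equation in (P3).
\end{proof}

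\subsection{The invariant weights}\label{subsection:weights}

We shall apply the next lemma to the involution and, later, to the antipode.

\begin{lemma}\label{lem:covariance}
Let $\rho$ and $\rho'$ be representations of $N$ and $N'$ on one Hilbert space. Let $X=I_X\nabla_X^{1/2}$ be the closure of a closable conjugate-linear involution of a dense subspace $\mathcal D$. Assume that $\rho(C)\mathcal D\subseteq\mathcal D$, that each $v\in\mathcal D$ is bounded for $\rho$ and $\rho'$, and that $X\rho(y)v=[Xv]_{\rho'}\Lambda_C(y^*)$ for all $y\in C$. Then for all $n\in N$ and $n'\in N'$,
\begin{gather*}
\nabla_X^{it}\rho(n)\nabla_X^{-it}=\rho(\nabla_\mu^{it}n\nabla_\mu^{-it}),\qquad
\nabla_X^{it}\rho'(n')\nabla_X^{-it}=\rho'(\nabla_\mu^{it}n'\nabla_\mu^{-it}),\\
I_X\rho(n)I_X=\rho'(J_\mu nJ_\mu).
\end{gather*}
\end{lemma}
\begin{proof}
Since $\Lambda_C(C)$ is a core for $J_\mu\nabla_\mu^{1/2}$, we have $[Xv]_{\rho'}J_\mu\nabla_\mu^{1/2}\subseteq X[v]_\rho$ for all $v\in\mathcal D$. Let $n$ belong to the Tomita algebra of $\tilde\mu$ and let $n^\circ=J_\mu\sigma^\mu_{-i/2}(n)J_\mu$. Evaluating at $\Lambda_C(n)$ and closing up in $v$, we find
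\begin{equation}\label{eq:inclusion}
\rho'(n^\circ)X\subseteq X\rho(n).
\end{equation}
Replace $n$ by $\sigma^\mu_{-i}(n)^*$ and take adjoints. This gives $\rho(\sigma^\mu_{-i}(n))X^*\subseteq X^*\rho'(n^\circ)$, and hence $\rho(\sigma^\mu_{-i}(n))\nabla_X\subseteq\nabla_X\rho(n)$.

For vectors $u,v$ with compact spectrum for $\log\nabla_X$, the entire function
\[
z\mapsto\langle\nabla_X^{-i\bar z}u|\rho(\sigma^\mu_{-z}(n))\nabla_X^{-iz}v\rangle
\]
therefore has period $i$. It is bounded on horizontal strips and thus constant. This proves the first formula. Now \eqref{eq:inclusion} yields $I_X\rho(\sigma^\mu_{-i/2}(n))=\rho'(n^\circ)I_X$. Since $X=X^{-1}$, the operator $I_X$ is an involution that commutes with $\nabla_X^{it}$. The third formula follows, and it implies the second.
\end{proof}

Denote by $J$, $\nabla$ and $\sigma^\phi$ the modular objects of the weight $\tilde\phi$ on $M$. The lemma applies to $\rho=\alpha$, $\rho'=\hbeta$ and $\Lf(a)\mapsto\Lf(a^*)$, and gives
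\[
\sigma^\phi_t\circ\alpha=\alpha\circ\sigma^\mu_t,\qquad J\alpha(n)J=\hbeta(J_\mu nJ_\mu).
\]
By Haagerup's theorem \cite[IX.4.18]{Tak}, there is a unique n.s.f.\ operator-valued weight $T_L$ from $M$ to $\alpha(N)$ with $\tilde\phi=\tilde\mu\circ\alpha^{-1}\circ T_L$. By symmetry, there is one, $T_R$, from $M$ to $\beta(N')$ with $\tilde\psi=\tilde\mu_B\circ\beta^{-1}\circ T_R$.

We recall some facts from \cite[10.6]{EN} and \cite[\S2]{Les}. Let $T$ be an n.s.f.\ operator-valued weight from $M$ to $\alpha(N)$, let $\nu$ be an n.s.f.\ weight on $N$, and let $\chi=\nu\circ\alpha^{-1}\circ T$. We realize the GNS-maps $\Lambda_\nu$ and $\Lambda_\chi$ in the standard forms $K$ and $H_\phi$. For $m\in\frakN_T$, there is an operator $\Lambda_T(m)\in E_{\hbeta}$ with
\[
\Lambda_T(m)\Lambda_\nu(n)=\Lambda_\chi(m\alpha(n)),\qquad\alpha(\Lambda_T(m)^*\Lambda_T(m))=T(m^*m).
\]
It does not depend on $\nu$, as one sees by using a balanced weight on $M_2(N)$. The space $\frakN_T\cap\frakN_\chi$ is a core for $\Lambda_\chi$. For $m$ in this space, $\Lambda_\chi(m)$ is $\hbeta$-bounded and $J\Lambda_\chi(m)$ is $\alpha$-bounded relative to $\nu$, with associated operators $\Lambda_T(m)$ and $J\Lambda_T(m)J_\mu$.

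The weight $T$ is \emph{left-invariant} if $(\Id*T)(\tD(m^*m))=T(m^*m)\otimes1$ for all $m\in\frakN_T$, that is, if
\begin{equation}\label{eq:invariant}
T\big(\bra\xi1\tD(m^*m)\ket\xi1\big)=\alpha(\xi^*T(m^*m)\xi)\qquad\text{for all }m\in\frakN_T,\ \xi\in E_\beta.
\end{equation}
Right-invariance is defined symmetrically. Neither condition involves a weight on the base.

\begin{proposition}\label{prop:criterion}
Let $T$ be as above and let $\chi=\tilde\mu\circ\alpha^{-1}\circ T$. Assume that
\begin{equation}\label{eq:K0}
\tD(m)(v\otimes J\Lambda_\chi(z))=(1\otimes JzJ)U(\Lambda_\chi(m)\otimes v)
\end{equation}
for all $m,z\in\frakN_\chi$ and $v\in\Lp(A)$. Then $T$ is left-invariant, and
\begin{equation}\label{eq:K}
\tD(m)\ket{J\Lambda_T(z)J_\mu}2=(1\otimes JzJ)U\ket{\Lambda_T(m)}1\qquad\text{for all }m,z\in\frakN_T.
\end{equation}
\end{proposition}
\begin{proof}
For $m,z\in\frakN_T\cap\frakN_\chi$, both sides of \eqref{eq:K} are bounded operators that agree on $\Lp(A)$. For general $m,z\in\frakN_T$, apply this to $m\alpha(n)$ and $z\alpha(n)$, and let $n\in\frakN_{\tilde\mu}$ tend to $1$ strongly and boundedly.

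Let $m\in\frakN_T$, $\xi\in E_\beta$ and $y\in C$, and put $v=\xi\Lambda_C(y)$ and $h=\bra\xi1\tD(m^*m)\ket\xi1$. Since $\ket v1=\ket\xi1\alpha(y)$, equation \eqref{eq:K} implies
\[
\tD(m)\ket\xi1\alpha(y)J\Lambda_\chi(z)=(1\otimes JzJ)U\ket{\Lambda_T(m)}1v
\]
for all $z$ in the core $\frakN_T\cap\frakN_\chi$, and hence for all $z\in\frakN_\chi$. Take squared norms and the supremum over $\|z\|\le1$. On the left, $J\Lambda_\chi(z)$ runs through all right-bounded vectors whose right multiplication is contractive, and the supremum of the corresponding vector functionals is $\chi$. On the right, $z$ can tend strongly to $1$, and $U$ is isometric. Therefore
\[
\chi(\alpha(y)^*h\alpha(y))=\|\ket{\Lambda_T(m)}1v\|^2=\langle\Lambda_C(y)|\xi^*T(m^*m)\xi\Lambda_C(y)\rangle.
\]
The left-hand side is the value at $\Lambda_C(y)$ of the lower semi-continuous quadratic form $\alpha^{-1}(T(h))$ on $K$. If such a form agrees with a bounded one on a dense subspace, it is itself bounded and the two are equal. This proves \eqref{eq:invariant}.
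\end{proof}

\begin{theorem}\label{thm:invariance}
The weights $T_L$ and $T_R$ extend $\Phi$ and $\Psi$, and they are left- and right-invariant, respectively. Moreover, $T_L$ satisfies \eqref{eq:K0} and \eqref{eq:K}.
\end{theorem}
\begin{proof}
For $a\in A$, the form $\alpha^{-1}(T_L(a^*a))$ takes the value $\phi(y^*a^*ay)=\mu_C(y^*\Phi(a^*a)y)$ at $\Lambda_C(y)$. As above, it equals $\Phi(a^*a)$. The elements $a^*a$ span $A$, so $T_L$ extends $\Phi$.

Let $a,c\in A$, $z\in\frakN_{\tilde\phi}$ and $\Delta(c)(a\otimes1)=\sum_ip_i\otimes q_i$. By \eqref{eq:finite} and \eqref{eq:flat},
\begin{align*}
\tD(c)(\Lp(a)\otimes J\Lf(z))&=\sum_i\Lp(p_i)\otimes\pi^\flat(q_i)J\Lf(z)\\
&=\sum_i\Lp(p_i)\otimes JzJ\Lf^\flat(q_i)=(1\otimes JzJ)U(\Lf(c)\otimes\Lp(a)).
\end{align*}
Since $A$ is a core for $\Lf$ and $\Lp(a)$ is $\alpha$-bounded, this extends from $c\in A$ to all of $\frakN_{\tilde\phi}$. Thus Proposition \ref{prop:criterion} applies to $T_L$. The assertions on $T_R$ follow by symmetry.
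\end{proof}

Over a commutative base, a Hopf--von Neumann bimodule with invariant weights $T_L,T_R$ and an n.s.f.\ weight on $N$ is an \emph{adapted measured quantum groupoid} \cite{Les} if the modular group of $T_L$ fixes the image of $\beta$ pointwise and that of $T_R$ fixes the image of $\alpha$ pointwise.

\begin{theorem}\label{thm:D}
Let $A$ be a multiplier $(B_0,\Gamma)$-Hopf $*$-algebroid with integrals as in \S\ref{subsection:dynamical}, and assume that the GNS-representation of $\mu$ is bounded. Then $(N,M,\alpha,\beta,\tD,T_L,T_R,\tilde\mu)$ is an adapted measured quantum groupoid.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:hopf} and \ref{thm:invariance} and symmetry, it remains to show that $\nabla$ commutes with $\beta(B)$. The closures $H_{g,h}$ of the spaces $\Lf(A_{g,h})$ are mutually orthogonal and $\beta(B)$-invariant. The operator $J\nabla^{1/2}$ is a direct sum of closed operators $X_{g,h}$ from $H_{g,h}$ to $H_{g^{-1},h^{-1}}$, and
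\[
\beta(s(h^{-1}(f^*)))X_{g,h}\subseteq X_{g,h}\,\beta(s(f))\qquad\text{for all }f\in B_0.
\]
This inclusion and the adjoint of the one for $f^*$ show that $\beta(s(f))$ commutes with $X_{g,h}^*X_{g,h}$.
\end{proof}

\subsection{The antipode and the flow on the base}\label{subsection:antipode}

In this and the next subsection, we are in case (H). The conjugate-linear involution $\Lp(a)\mapsto\Lp(S(a)^*)$ is closable, because $\langle\Lp(S(a)^*)|\Lp(b)\rangle=\psi(S(a)b)$ and $\psi(S(-)b)\in\psi(A-)$ by (P7). Let $G=I\nabla_G^{1/2}$ be its closure. Since
\[
G\Lp(ya)=\Lp(S(y)^*S(a)^*)\quad\text{and}\quad\Lambda_B(S(y)^*)=\Lambda_C(y^*),
\]
Lemma \ref{lem:covariance} applies to $G$, $\alpha$ and $\beta$.

By the two applications of that lemma, there are an anti-unitary $\cI\colon\cH_l\to\cH$ and positive non-singular operators $\cN_l$ on $\cH_l$ and $\cN$ on $\cH$ such that
\begin{gather*}
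\cI(u\otimes v)=Iv\otimes Ju,\qquad\cN_l^{it}(u\otimes v)=\nabla^{it}u\otimes\nabla_G^{it}v,\qquad
\cN^{it}(v\otimes u)=\nabla_G^{it}v\otimes\nabla^{it}u
\end{gather*}
whenever $u\in H_\phi$ or $v\in H_\psi$ is bounded. They satisfy $\cN^{it}\cI=\cI\cN_l^{it}$.

\begin{proposition}\label{prop:polar}
$U\cI^{-1}U=\cI$ and $\cN^{it}U=U\cN_l^{it}$ for all $t\in\mathbb R$.
\end{proposition}
\begin{proof}
Let $Z=\cI\cN_l^{1/2}$. We first show that $Z$ is the closure of the map
\begin{equation}\label{eq:Z}
u\otimes v\mapsto Gv\otimes J\nabla^{1/2}u,\qquad u\in\Lf(A),\ v\in\Lp(A).
\end{equation}
Let $\mathcal V$ be the span of the vectors $\int f(t)\nabla_G^{it}\Lp(a)\,dt$, where $a\in A$ and $f$ is a translate of a Gaussian. This space is dense and invariant under $\nabla_G^{it}$, and hence a core for $G$. For $v\in\mathcal V$, all vectors $\nabla_G^{iz}v$ are $\alpha$-bounded and $z\mapsto[\nabla_G^{iz}v]_\alpha$ is entire. By analytic continuation, $Z$ acts on $u\otimes v$ by the formula in \eqref{eq:Z} whenever $u\in\mathrm{Dom}(\nabla^{1/2})$ and $v\in\mathcal V$. These vectors span a dense $\cN_l^{it}$-invariant subspace, and hence a core for $Z$.

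For fixed $v\in\mathcal V$, both sides of \eqref{eq:Z} are continuous in $u$ for the graph norm of $\nabla^{1/2}$, because $v$ and $Gv$ are bounded vectors. So we may restrict $u$ to $\Lf(A)$. For such $u$, both sides are continuous in $v$ for the graph norm of $G$, so we may replace the core $\mathcal V$ by the core $\Lp(A)$. This proves the claim.

Both $U$ and $Z$ map the domain of \eqref{eq:Z} onto $j(A\boxtimes A)$, which is thus a core for $Z^{-1}$. The second assertion of (P7) says that $UZ^{-1}U=Z$ on the domain of \eqref{eq:Z}. Hence this equation holds for the closed operators. Since $Z^{-1}=\cI^{-1}\cN^{1/2}$, it reads
\[
(U\cI^{-1}U)(U^*\cN^{1/2}U)=\cI\cN_l^{1/2}.
\]
Now use uniqueness of the polar decomposition.
\end{proof}

Let $\eta\in E_\alpha$ and $\eta'\in E_{\hbeta}$ take values in $H_\phi$, and let $v,v'\in H_\psi$ be bounded for both $\alpha$ and $\beta$. Put
\[
w(\eta,\eta'):=\bra\eta2U\ket{\eta'}1\in\cL(H_\psi),\qquad\hat w(v,v'):=\bra v1U\ket{v'}2\in\cL(H_\phi).
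\]
By Proposition \ref{prop:bounded} and Lemma \ref{lem:modules}, the operators $w(\eta,\eta')$ lie in $M$ and span a $\sigma$-weakly dense subspace. With $\eta_t:=\nabla^{it}\eta\nabla_\mu^{-it}$ and $v_t:=\nabla_G^{it}v$, Proposition \ref{prop:polar} gives
\begin{align}
\nabla_G^{it}w(\eta,\eta')\nabla_G^{-it}&=w(\eta_t,\eta'_t),&Iw(\eta,\eta')^*I&=w(J\eta'J_\mu,J\eta J_\mu),\label{eq:w}\\
\nabla^{it}\hat w(v,v')\nabla^{-it}&=\hat w(v_t,v'_t),&J\hat w(v,v')^*J&=\hat w(Iv',Iv).\label{eq:what}
\end{align}
We can therefore define an involutive anti-automorphism $R$ and a one-parameter automorphism group $\tau$ of $M$ by
\[
R(m):=Im^*I,\qquad\tau_t(m):=\nabla_G^{it}m\nabla_G^{-it}.
\]
They commute, $\tau_t\circ\alpha=\alpha\circ\sigma_t^\mu$, and $R(\alpha(n))=\beta(J_\mu n^*J_\mu)$. The inclusion $S(a)^*G\subseteq Ga$ shows that $R\circ\tau_{-i/2}$ extends $S$.

If a weight $T$ satisfies \eqref{eq:K}, then for all $z,m\in\frakN_T$,
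\begin{equation}\label{eq:F}
F_T(z,m):=\bra{J\Lambda_T(z)J_\mu}2\tD(m^*m)\ket{J\Lambda_T(z)J_\mu}2=w\big(J\Lambda_T(z^*z)J_\mu,\Lambda_T(m^*m)\big),
\end{equation}
and \eqref{eq:w} implies
\begin{equation}\label{eq:RF}
R(F_T(z,m))=F_T(m,z).
\end{equation}

\begin{proposition}\label{prop:coinvolution}
$\tD\circ R=\varsigma\circ(R*R)\circ\tD$, where $\varsigma$ denotes the flip, and $\tD\circ\tau_t=(\tau_t*\tau_t)\circ\tD$. In particular, $R$ is a co-involution.
\end{proposition}
\begin{proof}
Let $u,u',v,v'\in H_\psi$ be bounded for $\alpha$ and $\beta$, and let $\lambda_{v,v'}(m)=\bra v1\tD(m)\ket{v'}1$. By \eqref{eq:K} and the core property, \eqref{eq:K0} holds for $\chi=\tilde\phi$ and the vector $v'$. Hence
\[
\lambda_{v,v'}(m)J\Lf(z)=JzJ\hat w(v,v')\Lf(m)\qquad\text{for all }m,z\in\frakN_{\tilde\phi}.
\]
This means that $\lambda_{v,v'}(m)\in\frakN_{\tilde\phi}$ and $\Lf(\lambda_{v,v'}(m))=\hat w(v,v')\Lf(m)$.

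Represent $M*M$ on $H_\psi\,{}_\beta{\otimes}_\alpha\,H_\psi$, and let $F=F_{T_L}$ and $a,b\in A$. Since left and right slices of $\tD$ commute,
\begin{align}
\langle v\otimes u|\tD(F(a,b))(v'\otimes u')\rangle
&=\langle J\Lf(a)|\lambda_{u,u'}(\lambda_{v,v'}(b^*b))J\Lf(a)\rangle\nonumber\\
&=\langle J\Lf(a^*a)|\hat w(u,u')\hat w(v,v')\Lf(b^*b)\rangle.\label{eq:pentagon}
\end{align}
Together with \eqref{eq:what}, this gives
\[
\langle Iu'\otimes Iv'|\tD(F(a,b))(Iu\otimes Iv)\rangle=\langle v\otimes u|\tD(F(b,a))(v'\otimes u')\rangle.
\]
By \eqref{eq:RF}, this is the first assertion, evaluated at $F(a,b)$. By polarization in \eqref{eq:F} and Lemma \ref{lem:modules}, these elements span a $\sigma$-weakly dense subspace of $M$.

Proposition \ref{prop:polar} also gives $\tD\circ\sigma^\phi_t=(\tau_t*\sigma_t^\phi)\circ\tD$. By coassociativity, $\tD\circ\tau_t$ and $(\tau_t*\tau_t)\circ\tD$ then agree on all right slices of $\tD(M)$, in particular on the elements $F(a,b)$.
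\end{proof}

The next proof uses the calculation behind the regularity of the fundamental unitary; compare \cite[\S2.6]{T15}.

\begin{proposition}\label{prop:flow}
There is a one-parameter automorphism group $\gamma$ of $N'$ such that $\sigma^\phi_t\circ\beta=\beta\circ\gamma_t$ for all $t\in\mathbb R$.
\end{proposition}
\begin{proof}
Let $M_0$ consist of all elements of $M$ that commute with every $\hat w(v,v')$. By \eqref{eq:what}, $M_0$ is invariant under $\sigma^\phi$, and by \eqref{eq:bimodule}, it contains $\beta(N')$. It suffices to prove the reverse inclusion.

Right multiplication by $c\in A$ on $H_\phi$ is bounded by Lemma \ref{lem:right} and lies in $M'$. Its composition with $\hat w(\Lp(a),\Lp(a'))$ is the operator
\[
\Lf(z)\mapsto\Lf\big((\Psi\odot\Id)(\Delta(z)\Xi)\big),\qquad z\in A,
\]
where $\Xi=a'\theta_\psi(a^*)\otimes c$. By linearity, this operator is bounded and commutes with $M_0$ for every $\Xi\in A\boxtimes A$. For $\Xi=\Delta(b)(1\otimes d)$, it maps $\Lf(z)$ to $\Lf(\Psi(zb)d)$ by (P4). Choose $b'$ with $\phi(b'^*-)=\psi(-b)$. Then $[b']_\beta^*\Lf(z)=\Lambda_B(\Psi(zb))$, so the operator equals $[d]_\beta[b']_\beta^*$. Here $d$ and $b'$ are arbitrary, by (P5). Thus $M_0$ commutes with $E_\beta E_\beta^*$, and $M_0\subseteq\beta(N')$.
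\end{proof}

\subsection{The measured quantum groupoid}\label{subsection:mqg}

A \emph{measured quantum groupoid} in the sense of Lesieur \cite{Les} is a Hopf--von Neumann bimodule with a co-involution $R$, a left-invariant n.s.f.\ weight $T$, a one-parameter automorphism group $\tau$ of $M$ and an n.s.f.\ weight $\nu$ on $N$ such that, with $\chi=\nu\circ\alpha^{-1}\circ T$:
\begin{itemize}
\item[\textbf{(L1)}] for all $z,m\in\frakN_T\cap\frakN_\chi$, the elements $F_T(z,m)=(\Id*\omega_{J\Lambda_\chi(z)})(\tD(m^*m))$ satisfy
\[
R(F_T(z,m))=F_T(m,z),\qquad\tau_t(F_T(z,m))=F_T(\sigma_t^\chi(z),\sigma_t^\chi(m));
\]
\item[\textbf{(L2)}] $\sigma^\chi$ restricts to a flow on $\beta(N')\cong N'$ that preserves $\nu^{\mathrm{op}}$.
\end{itemize}
In that case, $R\circ T\circ R$ is right-invariant and the modular groups of $\chi$ and $\chi\circ R$ commute, which is the definition used by Enock; see \cite{Les} and \cite[Appendix B]{Eno}.

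We now show that (L1) holds for every $\nu$ and for all perturbations of $T_L$ by cocycles in the base. We can then use this freedom to achieve (L2).

\begin{proposition}\label{prop:perturb}
Let $(c_t)$ be a unitary $\gamma$-cocycle in $N'$ and let $\nu$ be an n.s.f.\ weight on $N$.
\begin{enumerate}
\item There is a left-invariant n.s.f.\ weight $T$ from $M$ to $\alpha(N)$ with $[DT:DT_L]_t=\beta(c_t)$. It satisfies \eqref{eq:K}, and its modular group induces the flow $\Ad c_t\circ\gamma_t$ on $N'$.
\item Let $n_t=[D\nu:D\tilde\mu]_t$, $n'_t=J_\mu n_tJ_\mu$ and $\tau^\nu_t=\Ad(\alpha(n_t)\beta(n'_t))\circ\tau_t$. Then $(R,T,\tau^\nu,\nu)$ satisfies (L1).
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e\in\beta(N')$, $n\in N$ and $n'\in N'$. Equation \eqref{eq:bimodule} gives the first column below, and the relation $U=\cI U^*\cI$ turns it into the second:
\begin{equation}\label{eq:intertwine}
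\begin{aligned}
U(e\otimes1)&=(1\otimes e)U,&\qquad U(JeJ\otimes1)&=(1\otimes JeJ)U,\\
U(\alpha(n)\otimes1)&=(\alpha(n)\otimes1)U,&\qquad U(1\otimes\beta(n'))&=(1\otimes\hbeta(n'))U.
\end{aligned}
\end{equation}

1. By Connes' theorem \cite[VIII.3.8]{Tak}, there is an n.s.f.\ weight $\chi$ on $M$ with $[D\chi:D\tilde\phi]_t=\beta(c_t)$. Its modular group agrees with $\sigma^\phi$ on $\alpha(N)$, so $\chi=\tilde\mu\circ\alpha^{-1}\circ T$ for a unique $T$. The assertion on the flow is clear. By Proposition \ref{prop:criterion}, it remains to verify \eqref{eq:K0}.

The one-parameter group of isometries $\kappa_t(m)=\beta(c_t)\sigma_t^\phi(m)$ preserves $\beta(N')$. Let $e\in\beta(N')$ be entire for $\kappa$ and let $f=\kappa_{i/2}(e)$. Apply the formula for right multiplication by analytic elements to the balanced weight of $\chi$ and $\tilde\phi$ on $M_2(M)$. For $m\in\frakN_\chi$ and $z\in\frakN_{\tilde\phi}$, it gives $me\in\frakN_{\tilde\phi}$, $zf^*\in\frakN_\chi$ and
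\[
\Lf(me)=Jf^*J\Lambda_\chi(m),\qquad J\Lambda_\chi(zf^*)=eJ\Lf(z).
\]
Using \eqref{eq:bimodule}, equation \eqref{eq:K0} for $\tilde\phi$, and \eqref{eq:intertwine}, we find
\begin{align*}
\tD(m)(v\otimes J\Lambda_\chi(zf^*))&=\tD(me)(v\otimes J\Lf(z))\\
&=(1\otimes JzJ)U(Jf^*J\Lambda_\chi(m)\otimes v)\\
&=(1\otimes Jzf^*J)U(\Lambda_\chi(m)\otimes v).
\end{align*}
The elements $zf^*$ span a $\sigma$-weakly dense left ideal of $M$ inside $\frakN_\chi$. It is invariant under $\sigma^\chi$ because $\sigma_t^\chi(zf^*)=\kappa_t(z)\kappa_t(f)^*$. Such an ideal is a core for $\Lambda_\chi$, as one sees by multiplying on the right with Gaussian smoothings of an approximate unit of the ideal. Hence \eqref{eq:K0} holds for $\chi$.

2. The unitaries $\alpha(n_t)\beta(n'_t)$ form a $\tau$-cocycle, so $\tau^\nu$ is a one-parameter group. The first relation in (L1) is \eqref{eq:RF}. Now let $\chi=\nu\circ\alpha^{-1}\circ T$ and $k_t=\beta(c_t)J\beta(c_t)J$. Then $[D\chi:D\tilde\phi]_t=\alpha(n_t)\beta(c_t)$, and hence
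\[
\nabla_\chi^{it}=k_t\alpha(n_t)\hbeta(n'_t)\nabla^{it},\qquad\nabla_\nu^{it}=n_tn'_t\nabla_\mu^{it}.
\]
For $\eta\in E_\alpha$ and $\eta'\in E_{\hbeta}$, equations \eqref{eq:intertwine} and \eqref{eq:w} give
\begin{align*}
w(\nabla_\chi^{it}\eta\nabla_\nu^{-it},\nabla_\chi^{it}\eta'\nabla_\nu^{-it})
&=w\big(k_t\hbeta(n'_t)\eta_t(n'_t)^*,\,k_t\alpha(n_t)\eta'_tn_t^*\big)\\
&=\alpha(n_t)\beta(n'_t)\,w(\eta_t,\eta'_t)\,\beta(n'_t)^*\alpha(n_t)^*=\tau_t^\nu(w(\eta,\eta')).
\end{align*}
Since $\Lambda_T(\sigma_t^\chi(m))=\nabla_\chi^{it}\Lambda_T(m)\nabla_\nu^{-it}$, the second relation in (L1) follows from \eqref{eq:F}.
\end{proof}

\begin{remark}
The group $\tau^\nu$ has the usual properties of a scaling group. Clearly, $\tau^\nu_t\circ\alpha=\alpha\circ\sigma^\nu_t$. The unitary $g=\alpha(n_t)\beta(n_t')$ satisfies $R(g)=g^*$ and $\Ad g*\Ad g=\Ad\tD(g)$. Hence $\tau^\nu$ commutes with $R$, and $\tD\circ\tau_t^\nu=(\tau_t^\nu*\tau_t^\nu)\circ\tD$ by Proposition \ref{prop:coinvolution}.
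\end{remark}

\begin{theorem}\label{thm:H}
Let $A$ be a measured multiplier Hopf $*$-algebroid with standard base. Let $(N,M,\alpha,\beta,\tD)$ be the associated Hopf--von Neumann bimodule and $\gamma$ the associated flow on $N'$.
\begin{enumerate}
\item The data $(R,T_L,\tau,\tilde\mu)$ satisfy (L1). They make the bimodule a measured quantum groupoid if and only if $\gamma$ preserves $\tilde\mu^{\mathrm{op}}$.
\item Assume that $\gamma$ preserves some n.s.f.\ weight on the center of the finite summand of $N'$. This is automatic if that summand is zero or has atomic center, for example, if $N$ is properly infinite or a direct sum of factors. Then there are $T$ and $\nu$ such that $(R,T,\tau^\nu,\nu)$ makes the same bimodule a measured quantum groupoid.
\item Without any further assumption, the bimodule associated to the stabilization of $A$ is a measured quantum groupoid for suitable weights.
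\end{enumerate}
\end{theorem}
\begin{proof}
1. Use Propositions \ref{prop:coinvolution} and \ref{prop:flow}, and Proposition \ref{prop:perturb} with $c_t=1$ and $\nu=\tilde\mu$.

2. By Proposition \ref{prop:perturb}, we need a cocycle perturbation of $\gamma$ that preserves an n.s.f.\ weight. The finite and the properly infinite summand of $N'$ are $\gamma$-invariant, and we treat them separately.

On the finite summand, compose the given weight with the center-valued trace. If the center is atomic, then $\gamma$ acts trivially on it by continuity, so any n.s.f.\ weight on the center will do.

On the properly infinite summand $P$, we argue as in \cite{CT}. Choose isometries $s_1,s_2,\ldots\in P$ with $\sum_k s_ks_k^*=1$. Then $c_t=\sum_ks_k\gamma_t(s_k^*)$ is a $\gamma$-cocycle, and $\Ad c_t\circ\gamma_t$ maps $s_kps_l^*$ to $s_k\gamma_t(p)s_l^*$. So this flow is conjugate to $\gamma_t\otimes\Id$ on $P\mathbin{\bar\otimes}\cL(L^2(\mathbb R))$. Perturb it once more by the translations of $L^2(\mathbb R)$. For the resulting flow $\gamma'$, the elements $1\otimes f$ with $0\le f\in C_c(\mathbb R)$ are integrable. Hence $\int\gamma'_t\,dt$ is an n.s.f.\ operator-valued weight to the fixed point algebra. Its composition with any n.s.f.\ weight on that algebra is $\gamma'$-invariant.

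3. The stabilization has a standard base, and its completion $N\mathbin{\bar\otimes}\cL(\ell^2)$ is properly infinite. Apply 2.
\end{proof}

We do not know whether the assumption in part 2 can fail for a flow that arises from a measured multiplier Hopf $*$-algebroid.

\subsection{Examples concerning the assumptions}\label{subsection:examples}

All three examples are pair groupoids as in Example \ref{ex:pair}. The first shows that boundedness in Theorem \ref{thm:D} cannot simply be dropped, even if one admits unbounded operators.

\begin{example}
There is a positive functional on $B_0=\mathbb C[t_1,t_2]$ that takes a negative value on a non-negative polynomial \cite{BCJ}. Adding a small multiple of a Gaussian integral, we obtain a faithful one, $\mu$. For trivial $\Gamma$, the pair groupoid $B_0\otimes B_0$ satisfies all assumptions of \S\ref{subsection:dynamical}. But $B_0$ cannot be realized as a $*$-algebra of measurable functions in such a way that $\mu$ is given by a measure.
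\end{example}

The second example shows that over a non-commutative base, boundedness does not imply (S).

\begin{example}
Let $\mathcal D_0$ be the space of Laurent polynomials in $t$, with the inner product given by the standard log-normal distribution $\lambda$ on $(0,\infty)$. Multiplication by $t$ is a symmetric bijection $X$ of $\mathcal D_0$. It is not essentially self-adjoint. Otherwise the moments would determine the Stieltjes transform of $\lambda$, whereas $\lambda$ and $(1+\frac12\sin(2\pi\log t))\lambda$ have the same moments of all integer orders.

On $\mathcal D=\mathcal D_0\oplus\mathcal D_0$, define conjugate-linear involutions
\[
Y(f,g)=(X^{-1}\bar g,X\bar f),\qquad Z(f,g)=(X\bar g,X^{-1}\bar f).
\]
Then $\langle Yu|v\rangle=\langle Zv|u\rangle$ for all $u,v\in\mathcal D$, but $Z^*$ is strictly larger than the closure of $Y$.

Let $K$ be the full Fock space over the completion of $\mathcal D$, with vacuum $\Omega$, vacuum projection $P_\Omega$, and left and right creation operators $\ell$ and $r$. Then
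\begin{equation}\label{eq:fock}
[\ell(u)+\ell(u')^*,\,r(v)+r(v')^*]=(\langle u'|v\rangle-\langle v'|u\rangle)P_\Omega.
\end{equation}
Let $C$ and $B$ be the unital $*$-algebras generated by the bounded operators $\ell(u)+\ell(Yu)^*$ and $r(v)+r(Zv)^*$, respectively, where $u,v\in\mathcal D$. They commute by \eqref{eq:fock}, and $B\Omega=C\Omega$ is the algebraic tensor algebra over $\mathcal D$. Define $S$ on $B$ by $S(x)\Omega=x\Omega$ and on $C$ by $S(y)=S^{-1}(y^*)^*$. The vacuum states then satisfy (P2), and the representations of \S\ref{subsection:base} are the given ones on $K$.

For $u\in\mathrm{Dom}(Z^*)$ and $v\in\mathrm{Dom}(Y^*)$, equation \eqref{eq:fock} shows that $\ell(u)+\ell(Z^*u)^*\in B'$ and $r(v)+r(Y^*v)^*\in C'$. If $B''=C'$, these operators would commute, and \eqref{eq:fock} would give $Z^*\subseteq Y^{**}$. This is false, so the base of the pair groupoid $C\otimes B$ is bounded but not standard.
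\end{example}

The last example shows that the change of weights in Theorem \ref{thm:H} cannot be avoided.

\begin{example}
Let $C=M_2(\mathbb C)$ with a faithful non-tracial state $\mu_C$, and let $B$ be its commutant on the GNS-space, with $S$ and $\mu_B$ defined by the cyclic vector as above. Choose a faithful state $\omega$ on $B$ whose density does not commute with that of $\mu_B$. The pair groupoid remains a measured multiplier Hopf $*$-algebroid if we replace its left integral by $\Phi=\Id\otimes\omega$. The flow $\gamma$ is then the modular group of $\omega$ and does not preserve $\mu_B$, and the modular groups of $\phi=\mu_C\otimes\omega$ and $\psi=\mu_C\otimes\mu_B$ do not commute.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCJ} C.~Berg, J.~P.~R.~Christensen and C.~U.~Jensen.
A remark on the multidimensional moment problem.
\emph{Math. Ann.} 243 (1979), 163--169.

\bibitem{CT} A.~Connes and M.~Takesaki.
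The flow of weights on factors of type III.
\emph{T\^ohoku Math. J.} 29 (1977), 473--575.

\bibitem{Eno} M.~Enock.
Measured quantum groupoids in action.
\emph{M\'em. Soc. Math. Fr.} 114 (2008). arXiv:0710.5364.

\bibitem{EN} M.~Enock and R.~Nest.
Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras.
\emph{J. Funct. Anal.} 137 (1996), 466--543.

\bibitem{ET} M.~Enock and T.~Timmermann.
Measured quantum transformation groupoids.
\emph{J. Noncommut. Geom.} 10 (2016), 1143--1214.

\bibitem{EV} P.~Etingof and A.~Varchenko.
Solutions of the quantum dynamical Yang--Baxter equation and dynamical quantum groups.
\emph{Comm. Math. Phys.} 196 (1998), 591--640.

\bibitem{Kah} B.-J.~Kahng.
Construction of a $C^*$-algebraic quantum groupoid from a weak multiplier Hopf algebra.
arXiv:2109.08803.

\bibitem{KV} J.~Kustermans and S.~Vaes.
Locally compact quantum groups.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 837--934.

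\bibitem{KVD} J.~Kustermans and A.~Van Daele.
$C^*$-algebraic quantum groups arising from algebraic quantum groups.
\emph{Internat. J. Math.} 8 (1997), 1067--1139.

\bibitem{Les} F.~Lesieur.
Measured quantum groupoids.
\emph{M\'em. Soc. Math. Fr.} 109 (2007). arXiv:math/0504104.

\bibitem{Tai} F.~Taipe.
Algebraic quantum transformation groupoids of compact type.
arXiv:2306.17753.

\bibitem{Tak} M.~Takesaki.
\emph{Theory of Operator Algebras II}. Springer, 2003.

\bibitem{T15} T.~Timmermann.
Measured quantum groupoids associated to proper dynamical quantum groups.
\emph{J. Noncommut. Geom.} 9 (2015), 35--82. Numbering as in arXiv:1206.6744 (June 2012).

\bibitem{T16} T.~Timmermann.
Integration on algebraic quantum groupoids.
\emph{Internat. J. Math.} 27 (2016). arXiv:1507.00660.

\bibitem{T17} T.~Timmermann.
On duality of algebraic quantum groupoids.
\emph{Adv. Math.} 309 (2017), 692--746. arXiv:1605.06384.

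\bibitem{TVD} T.~Timmermann and A.~Van Daele.
Multiplier Hopf algebroids: basic theory and examples.
\emph{Comm. Algebra} 46 (2018).

\end{thebibliography}

\end{document}
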